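# Exact stability of phase-locked states in rings of time-delayed Kuramoto oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings of $N$ identical Kuramoto oscillators with delayed nearest-neighbor coupling are studied analytically. For states with a constant phase shift between neighbors, the longest wave on the ring is shown to destabilize first. This gives an elementary, necessary and sufficient stability criterion for every ring size and delay. The number of such stable states is $N\kappa/\pi+O(N)$, where $\kappa$ is the product of coupling and delay. Locked states with unequal phase shifts are also treated. For large $\kappa$, outside parameter strips of width $O(1/\kappa)$, none of them is linearly stable, so the list of stable locked states is complete there. Finally, a trapping region is found. It gives lower bounds on basin sizes that do not depend on $\kappa$.

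## I. Introduction

Phase oscillators are among the simplest systems in which order emerges from interaction, and the Kuramoto model is the standard setting for their study [1]. With local coupling, many synchronized patterns can coexist. One then wants to know which patterns are stable and which are reached from disordered initial conditions.

On a ring without delay these questions are well understood. The stable patterns are twisted states labeled by a winding number [2,3]. Their basin sizes follow a Gaussian law, observed by Wiley, Strogatz and Girvan [2] and recently explained by Groisman et al. [4]. If a phase lag is added, the spectrum of a twisted state remains explicit and its stability reduces to a sign condition [5,6]. Basins in lagged networks have been explored numerically by Yan et al. [6] and estimated from spectral data by Rossi et al. [7].

A true delay makes the problem infinite-dimensional. Earl and Strogatz [8] found the stability criterion for in-phase synchrony, and D'Huys et al. [9] treated the anti-phase state. The number of coexisting periodic states typically grows linearly with the delay [10]. With noise, frequencies near the natural one are preferred [11]. For the nearest-neighbor ring, Dénes, Sándor and Néda [12] expressed the exponents of all twisted states through the Lambert $W$ function. Their criterion is implicit and is evaluated numerically, mode by mode. They also measured basin sizes and proposed heuristic selection rules. For distance-dependent delays, traveling waves have been studied by Sethia and Sen [13], by Laing [14] and recently by Jolly et al. [15], again with stability boundaries traced largely numerically. Nonlinear convergence theorems such as [16] restrict the delay and the initial spread of the phases.

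Here we go beyond Ref. [12] in three ways. We replace its implicit condition by one elementary inequality. We drop its assumption of equal phase shifts and classify all stable locked states at long delays, apart from thin parameter strips. We also prove lower bounds on the basin sizes for its initialization. To our knowledge these results are new. No simulations are used, and the proofs are given in the Appendices.

## II. Phase-locked states of the delayed ring

Consider $N\ge3$ rotators with natural frequency $\omega_0$, coupling $K>0$ and delay $\tau$. With the time $u$ measured in units of $\tau$,

$$
\dot\theta_j(u)=\omega+\kappa\big[\sin(\theta_{j+1}(u-1)-\theta_j(u))+\sin(\theta_{j-1}(u-1)-\theta_j(u))\big], \tag{1}
$$

where $\omega=\omega_0\tau$, $\kappa=K\tau$, and indices are taken modulo $N$.

A phase-locked state is a solution $\theta_j=\Omega u+\varphi_j$, considered up to a common phase shift. Its phase differences $x_j=\varphi_{j+1}-\varphi_j$ add up to a multiple of $2\pi$. They satisfy, for every $j$,

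$$
C:=\Omega-\omega=\kappa\,[\sin(x_j-\Omega)-\sin(x_{j-1}+\Omega)]. \tag{2}
$$

Following [12], we call the state *symmetric* if all $x_j$ equal $\Delta=2\pi m/N$ modulo $2\pi$. Equation (2) then becomes

$$
\Omega=\omega-2\kappa\cos\Delta\,\sin\Omega . \tag{3}
$$

Small perturbations of any locked state obey

$$
\dot\eta_j(u)=p_j\eta_{j+1}(u-1)+r_j\eta_{j-1}(u-1)-a_j\eta_j(u),
$$

$$
p_j=\kappa\cos(x_j-\Omega),\qquad r_j=\kappa\cos(x_{j-1}+\Omega),\qquad a_j=p_j+r_j . \tag{4}
$$

Let $D=\operatorname{diag}(a_j)$, and let $A$ have the nonzero entries $A_{j,j+1}=p_j$ and $A_{j,j-1}=r_j$. The exponents are the zeros of

$$
\chi(\lambda)=\det(\lambda+D-e^{-\lambda}A). \tag{5}
$$

Rotational invariance gives $\chi(0)=0$. We call a state *stable* if this zero is simple and all other zeros have negative real part. We call it *unstable* if some zero has positive real part. These properties imply orbital asymptotic stability and instability, respectively, in Eq. (1) [17].

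## III. Stability of the symmetric states

For a symmetric state the gains do not depend on $j$. Put

$$
a=p+r=2\kappa\cos\Delta\cos\Omega,\qquad b=p-r=2\kappa\sin\Delta\sin\Omega .
$$

When $|b|>a>0$, one neighbor attracts and the other repels. In that case define

$$
\mu=\sqrt{b^2-a^2}=2\kappa\sqrt{\sin^2\Delta-\cos^2\Omega},\qquad \gamma=\frac{a}{|b|+\mu}\in(0,1). \tag{6}
$$

**Result 1.** *A symmetric state is stable if and only if $a>0$ and either $|b|\le a$ or*

$$
\mu\,\sin\frac{2\pi}{N}<2\arctan\!\Big(\gamma\tan\frac{\pi}{N}\Big). \tag{7}
$$

*At equality in (7), the only nonzero exponents on the imaginary axis are $\pm i\mu\sin(2\pi/N)$, and they belong to the longest wave. If the inequality is reversed, or if $a\le0$ and $(a,b)\neq(0,0)$, the state is unstable.*

The proof is in Appendix A. The case $|b|\le a$ also follows from the disk argument of Earl and Strogatz [8]. The new part is the exact boundary (7).

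Since $\gamma$ does not contain $\kappa$ and $\mu$ is proportional to it, (7) gives the critical $\kappa$ of a pattern $(\Delta,\Omega)$ in closed form. Appendix A also shows that a state with $a>0$ is stable regardless of the ring size exactly when

$$
(a+2)(b^2-a^2)\le a . \tag{8}
$$

We can now obtain the stability maps that were computed numerically in [12]. If $\cos\Delta=0$, no state is stable. Otherwise let $\epsilon_m=0$ for $\cos\Delta>0$ and $\epsilon_m=\pi$ for $\cos\Delta<0$. The condition $a>0$ means $\Omega=\epsilon_m+2\pi k+\psi$, with $k$ an integer and $|\psi|<\pi/2$.

The inequality $|b|\le a$ holds for $|\sin\psi|\le|\cos\Delta|$. Beyond that range, $\mu$ increases from zero with $|\psi|$, while $\gamma$ decreases from one to zero. Stability is therefore equivalent to $|\psi|<\psi_m$, where $\psi_m$ is the unique positive angle giving equality in (7). For $\sin\Delta=0$ we set $\psi_m=\pi/2$.

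Equation (3) reads $\omega-\epsilon_m-2\pi k=\psi+2\kappa|\cos\Delta|\sin\psi$, and its right side increases with $\psi$. Hence the number of stable states with winding number $m$ is exactly

$$
n_m=\#\{k\in\mathbb Z:\ |\omega-\epsilon_m-2\pi k|<W_m\},\qquad W_m=\psi_m+2\kappa|\cos\Delta|\sin\psi_m . \tag{9}
$$

At the threshold, $4\kappa^2\sin^2\psi_m=4\kappa^2\cos^2\Delta+\mu^2$, and (7) gives $\mu<(2\pi/N)/\sin(2\pi/N)<2.42$. Thus $0\le W_m-2\kappa\cos^2\Delta<4$, and the same bounds hold for $\sin\Delta=0$. Since $|n_m-W_m/\pi|\le1$ and $\sum_m\cos^2(2\pi m/N)=N/2$, we find for all parameters

$$
\Big|\sum_m n_m-\frac{N\kappa}{\pi}\Big|<3N . \tag{10}
$$

## IV. Stability of the non-symmetric states

Equation (2) also has solutions with unequal $x_j$, such as mixtures of $0$ and $\pi$ at $\omega=\Omega=0$. Their linearization is not circulant, so a Fourier decomposition does not help. We use the locking condition itself to constrain the gains.

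**Result 2.**

*(i) For all parameters, every non-symmetric locked state satisfies*

$$
\min_j a_j\le-|\Omega-\omega|\,\min(|\tan\Omega|,|\cot\Omega|)\le0. \tag{11}
$$

*It is unstable whenever $|(\Omega-\omega)\sin2\Omega|>2+2\ln(1+4N\kappa)$.*

*(ii) For each $N\ge3$ there is a constant $L_N$ with the following property. Suppose that*

$$
\kappa|\cos(\omega+2\kappa)|>L_N,\qquad \kappa|\cos(\omega-2\kappa)|>L_N . \tag{12}
$$

*If $4$ divides $N$, suppose also that $\kappa|\sin2\omega|>L_N$. Then every stable phase-locked state is symmetric.*

The proof is in Appendix B. Under the conditions of (ii), Eqs. (9) and (10) count *all* stable locked states of the ring.

For fixed $N$, the excluded values of $\omega$ make up a fraction $O(1/\kappa)$ of each period. The strips excluded by (12) surround the lines where stable in-phase and anti-phase branches end, as Eq. (9) shows with $W_m=\pi/2+2\kappa$.

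## V. Basins of attraction

To control the dynamics far from a locked state, we follow the arguments of the coupling function,

$$
y_j^\pm(u)=\theta_{j\pm1}(u-1)-\theta_j(u)\pmod{2\pi}.
$$

Without delay, the region where all neighboring phase differences are smaller than $\pi/2$ is invariant, a fact used in [4]. The variables $y_j^\pm$ extend this to any delay.

For random initial conditions we adopt the protocol of [12]. The history is $\theta_j(u)=\theta_j^0+\omega u$ on $[-1,0]$, with independent uniform phases $\theta_j^0$. For $\cos\omega\ne0$, write $\omega=\pi\ell+\nu$ with $\ell$ an integer and $|\nu|<\pi/2$, and put $\beta=\pi/2-|\nu|$.

**Result 3.**

*(i) Suppose that all $y_j^\pm$ lie in $(-\pi/2,\pi/2)$ throughout one interval $[u_0,u_0+1]$ with $u_0\ge0$. Then they stay there, and the solution converges exponentially to a symmetric state with $|b|<a$.*

*(ii) Let $2\pi m/N\equiv\pi\ell+\tilde\Delta\pmod{2\pi}$ with $|\tilde\Delta|<\beta$. Among the stable symmetric states with winding number $m$, take the one whose frequency is nearest to $\omega$. For every $\kappa>0$, it is reached from the random history with probability at least*

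$$
\frac{1}{(2\pi)^{N-1}(N-1)!}\sum_{k=0}^N(-1)^k\binom Nk\big[N\tilde\Delta+(N-2k)\beta\big]_+^{N-1}>0, \tag{13}
$$

*where $[x]_+=\max(x,0)$.*

The proof is in Appendix C. Part (i) provides an exact stopping rule for numerical work, with no threshold on an order parameter. Part (ii) shows that these frequency branches keep a fixed share of the initial conditions, although by (10) the number of competing attractors grows without bound with $\kappa$.

## VI. Discussion

In the phase-lag approximation every symmetric state with $a>0$ is stable [5,6]. Result 1 shows what this approximation misses. For $a>0$, expanding the characteristic equation at small wave number $q$ gives

$$
\operatorname{Re}\lambda=-\frac{a-(a+2)(b^2-a^2)}{2(1+a)^3}\,q^2+O(q^4).
$$

The delay can thus make the phase diffusion coefficient negative, and the sign change agrees with (8). The expansion alone gives only a necessary condition on long rings. Appendix A shows that no shorter wave can destabilize earlier. That argument uses only the numbers $p$ and $r$, so Result 1 holds for any smooth coupling function once its two slopes are inserted.

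Result 3 also bears on the observations of [12]. The bound (13) is largest for the phase shift closest to $\pi\ell$. Its peak therefore moves between in-phase and anti-phase synchrony whenever $\omega$ crosses an odd multiple of $\pi/2$, which is where the switch was seen numerically.

The heuristic rules of [12] favor small values of $|\sigma|$ and $|\delta|$, where $\sigma=\sin\Delta\cos\Omega$ and $\delta=\cos\Delta\sin\Omega$. On a symmetric state, $\sin y^\pm=\pm\sigma-\delta$. For $|b|<a$, its distance from the boundary of the trapping region, in the maximum norm of the $y_j^\pm$, is therefore $\arccos(|\sigma|+|\delta|)$. This gives the two quantities a geometric meaning. It does not prove the proposed ranking of the basins, because (13) is only a lower bound and is exponentially small in $N$.

## VII. Conclusions & outlook

The stability of every symmetric state of the delayed ring is decided by Result 1, which also yields the stability maps and the number of stable states. For long delays, outside thin parameter strips, no other locked state is stable. A trapping region gives basin bounds that hold for every coupling strength.

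The constant $L_N$ comes from a compactness argument and is not computed. We do not know whether stable non-symmetric states exist at moderate $\kappa$ or inside the excluded strips. The full basin distribution and the dynamics beyond the threshold (7) also remain open.

## Appendix A: Exponents of the symmetric states

Fourier modes factor $\chi$ into the functions

$$
\lambda+a-z_qe^{-\lambda},\qquad z_q=a\cos q+ib\sin q,\qquad q\in\frac{2\pi}{N}\mathbb Z .
$$

The modes $\pm q$ have conjugate zeros, and $b\to-b$ exchanges them. We may thus take $b\ge0$ and $0\le q\le\pi$.

We use the classical crossing method [18], increasing the delay $t$ from $0$ to $1$ in

$$
\lambda+a=z_qe^{-\lambda t}. \tag{A1}
$$

Roots with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le|a|+|z_q|$. Their number can therefore change only at the imaginary axis. Zero is a root only if $z_q=a$. A root $\lambda=iy$ with $y\ne0$ requires

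$$
y^2=|z_q|^2-a^2=(b^2-a^2)\sin^2q. \tag{A2}
$$

Such a root is simple, because $1+t(a+iy)\ne0$. Differentiating (A1) gives

$$
\operatorname{Re}\Big(\frac{d\lambda}{dt}\Big)^{-1}=\operatorname{Re}\Big[-\frac1{\lambda(\lambda+a)}-\frac t\lambda\Big]=\frac1{a^2+y^2}>0 .
$$

Every crossing is thus from left to right. At $t=0$ the only root is $z_q-a$.

*The case $a\le0$.* Take $q=2\pi/N$. If $a<0$, the root at $t=0$ has positive real part. If $a=0$ and $b\neq0$, it is imaginary and nonzero, and moves to the right. In both cases the state is unstable. If $a=b=0$, then $\chi=\lambda^N$ and the state is not stable.

*The case $a>0$.* For $q=0$, a root with $\operatorname{Re}\lambda\ge0$ satisfies $|\lambda+a|\le a$. It is therefore the zero root, which is simple. For $q\neq0$, the root at $t=0$ has negative real part. If $b\le a$ or $q=\pi$, Eq. (A2) allows no crossing, so the mode is stable.

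There remains $b>a$ with $0<q<\pi$, where $y=\pm\mu\sin q$. Put $T=\tan(q/2)$. From $\gamma^{-1}+\gamma=2b/a$ and $\gamma^{-1}-\gamma=2\mu/a$ we obtain

$$
(1+T^2)\,z_q=a(1+i\gamma T)(1+iT/\gamma),
$$

$$
(1+T^2)(a\pm i\mu\sin q)=a(1\mp i\gamma T)(1\pm iT/\gamma).
$$

The crossing condition $e^{iyt}=z_q/(a+iy)$ becomes

$$
e^{i|y|t}=e^{2i\arctan(\gamma T)}\quad(y>0),\qquad e^{-i|y|t}=e^{2i\arctan(T/\gamma)}\quad(y<0).
$$

The first equation is first met at $|y|t=2\arctan(\gamma T)<\pi$, while the second needs $|y|t>\pi$. At $t=1$ the mode is therefore stable exactly when

$$
\mu<G(q):=\frac{2\arctan(\gamma T)}{\sin q}=\frac{1+T^2}{T}\arctan(\gamma T).
$$

It is critical at equality and unstable beyond it. Using $\arctan(\gamma T)<\gamma T$ and $\gamma<1$,

$$
T\frac{d\ln G}{dT}=\frac{T^2-1}{T^2+1}+\frac{\gamma T}{(1+\gamma^2T^2)\arctan(\gamma T)}>\frac{T^2-1}{T^2+1}+\frac1{1+T^2}>0 .
$$

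So $G$ increases strictly, and the mode $q=2\pi/N$ alone decides stability. This proves Result 1.

As $q\to0$, $G$ decreases to $\gamma=(b-\mu)/a$. The inequality $\mu\le\gamma$ is equivalent to $\mu^2(a+1)^2\le a^2+\mu^2$, which is (8).

## Appendix B: Exclusion of the non-symmetric states

### 1. Identities

Write $S_j^+=\sin(x_j-\Omega)$, $S_j^-=\sin(x_{j-1}+\Omega)$ and $h_j=S_j^++S_j^-$. Let $\langle\cdot\rangle$ denote the average over $j$. Equations (2) and (4) combine into

$$
a_j+iC=\kappa e^{-i\Omega}\big(e^{ix_j}+e^{-ix_{j-1}}\big). \tag{B1}
$$

The average of the last bracket is real, so

$$
\langle a\rangle\sin\Omega+C\cos\Omega=0. \tag{B2}
$$

Multiplying (B1) by $e^{2i\Omega}$ and taking real and imaginary parts gives

$$
p_{j-1}+r_{j+1}=a_j\cos2\Omega-C\sin2\Omega=a_j\cos2\Omega+2\langle a\rangle\sin^2\Omega, \tag{B3}
$$

$$
\kappa(S_{j+1}^--S_{j-1}^+)=a_j\sin2\Omega+C\cos2\Omega. \tag{B4}
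$$

Finally, $C=\kappa(S_j^+-S_j^-)$ implies

$$
a_j(p_j-r_j)=p_j^2-r_j^2=-\kappa Ch_j. \tag{B5}
$$

### 2. Proof of Result 2(i)

If $\langle a\rangle\le0$, Eq. (11) follows from (B2) and $\min_j a_j\le\langle a\rangle$. If $\langle a\rangle>0$, then $\cos\Omega\ne0$ and (11) reads

$$
\min_j a_j\le-\langle a\rangle\min(1,\tan^2\Omega). \tag{B6}
$$

To prove this we use only (B1) and periodicity in $j$. Both are preserved by $(x_j,\Omega,C)\to(-x_j,-\Omega,-C)$ and by $(x_j,\Omega)\to(x_j+\pi,\Omega+\pi)$. We may thus assume $0\le\Omega<\pi/2$.

If $\Omega=0$, then $C=0$ and all $\sin x_j$ are equal. A non-symmetric state then has $\cos x_j=-\cos x_{j-1}$ for some $j$, so $a_j=0$.

If $\Omega>0$, then $C<0$, and the numbers $w_j=a_j/|C|$ have mean $w_*=\cot\Omega$. Suppose that (B6) fails, so that $w_j>-\min(w_*,1/w_*)$ for all $j$. By (B1), the sum $e^{ix_j}+e^{-ix_{j-1}}$ is nonzero and has argument

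$$
v_j=\arctan w_j-\arctan w_* .
$$

The bound $w_j>-1/w_*$ gives $|v_j|<\pi/2$. Two unit vectors with this sum have arguments $v_j\pm\alpha_j$ with $|\alpha_j|<\pi/2$, and both arguments lie in $(-\pi,\pi)$. Choosing all $x_j$ in that interval, we obtain the exact equality $x_j-x_{j-1}=2v_j$. Hence $\sum_j v_j=0$.

Now consider the function

$$
\frac{w-w_*}{1+w_*^2}-\arctan w+\arctan w_* .
$$

It decreases on $(-w_*,w_*)$, vanishes at $w_*$, and increases afterwards. Its values at the $w_j$ are thus nonnegative, and they sum to zero. So every $w_j$ equals $w_*$ and every $v_j$ vanishes. The state is symmetric, a contradiction. This proves (11).

For the instability claim put $\Lambda=\ln(1+4N\kappa)$. By (11) the hypothesis gives $-\min_ja_j>\Lambda+1$. Consider the zeros of $\det(\lambda+D-te^{-\lambda}A)$ for $0\le t\le1$. By Gershgorin's theorem, those with $\operatorname{Re}\lambda\ge\Lambda$ lie in the $N$ disks of radius $2\kappa e^{-\Lambda}<1/(2N)$ centered at the points $-a_j$.

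Some vertical line with real part in $[\Lambda,\Lambda+1]$ misses all these disks. The number of zeros to its right is then independent of $t$. It is positive at $t=0$, and hence at $t=1$.

### 3. Stable states with large gains

The main step toward Result 2(ii) is the following bound.

*For each $N$ there is a constant $M$ such that every stable non-symmetric state, at any $\omega$ and $\kappa$, has $s:=\max_j\max(|p_j|,|r_j|)\le M$.*

Suppose instead that $s\to\infty$ along a sequence of such states. Note that $s\le\kappa$. Passing to a subsequence, let $p_j/s\to\bar p_j$ and $r_j/s\to\bar r_j$, and define $\bar a_j$, $\bar D$ and $\bar A$ accordingly. We draw two consequences of stability, using the two spectral scales known from the theory of large delays [19].

First, $s^{-N}\chi(s\zeta)\to\prod_j(\zeta+\bar a_j)$ locally uniformly for $\operatorname{Re}\zeta>0$. By Hurwitz's theorem the limit has no zeros there. Therefore

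$$
\bar a_j\ge0\quad\text{for all }j. \tag{B7}
$$

Second, fix $y>0$ and choose $Y\in2\pi\mathbb Z$ with $Y/s\to y$. Then, locally uniformly,

$$
s^{-N}\chi(iY+\zeta)\to\det(iy+\bar D-e^{-\zeta}\bar A).
$$

The limit is not identically zero, so it has no zeros with $\operatorname{Re}\zeta>0$. This means that $(iy+\bar D)^{-1}\bar A$ has spectral radius at most one.

Multiply this matrix by $iy$ and let $y\to0$. The limit is $\Pi\bar A$, where $\Pi$ projects onto the sites $Z=\{j:\bar a_j=0\}$, and its spectral radius is zero. Thus

$$
\text{the submatrix }\bar A_Z\text{ is nilpotent}. \tag{B8}
$$

*Case 1: $\langle\bar a\rangle>0$.* Equations (B6) and (B7) force $\tan\Omega\to0$. Put

$$
e_j=p_j-r_{j+1}=2\kappa\sin x_j\sin\Omega,\qquad f_j=p_j+r_{j+1}=2\kappa\cos x_j\cos\Omega .
$$

The limit of (B3) is $\bar p_{j-1}+\bar r_{j+1}=\bar p_j+\bar r_j$. Hence all $e_j/s$ have the same limit $\bar e$. Inserting $C=-\langle a\rangle\tan\Omega$ into (B5) and expanding $h_j$ gives

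$$
p_j^2-r_j^2=\tfrac12\langle a\rangle\big[e_j+e_{j-1}-(f_j-f_{j-1})\tan^2\Omega\big].
$$

Since $|f_j|\le2s$, it follows that $\bar p_j^2-\bar r_j^2=\langle\bar a\rangle\bar e$. If $\bar e\ne0$, no $\bar a_j$ can vanish.

If $\bar e=0$, the matrix $\bar A$ is symmetric and $|\bar p_j|=|\bar r_j|=|\bar p_{j-1}|$. All edge weights are then $\pm1$. A site in $Z$ would touch an edge of weight $-1$, and by (B7) the other end of that edge would also lie in $Z$. Then $\bar A_Z$ would be symmetric and nonzero, contrary to (B8).

In both situations all $\bar a_j$ are positive. This contradicts (11).

*Case 2: all $\bar a_j=0$.* Now $\bar r_j=-\bar p_j$, and (B3) gives $\bar p_{j-1}=\bar p_{j+1}$. By (B8),

$$
0=\operatorname{tr}\bar A^2=-2N\bar p_0\bar p_1 .
$$

The $\bar p_j$ do not all vanish, so $N$ must be even. After relabeling, $\bar p_k=\bar r_k=0$ at even sites $k$, while $|\bar p_j|=|\bar r_j|=1$ at odd sites $j$. In particular $|S_k^\pm|\to1$ at even sites. Along a subsequence, $|C|/\kappa$ therefore tends to $0$ or to $2$.

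If the limit is $2$, then $S_j^+$ and $S_j^-$ eventually have opposite signs at every site. Since $1-|S|=(1-S^2)/(1+|S|)$, we have at every site

$$
\frac{p_j^2+r_j^2}{2\kappa}\le2\kappa-|C|\le\frac{p_j^2+r_j^2}{\kappa}.
$$

This is impossible, because $p_j^2+r_j^2$ is $o(s^2)$ at even sites and asymptotic to $2s^2$ at odd sites. Hence $C/\kappa\to0$.

It follows that $S_k^+-S_k^-\to0$ at even sites. Equation (B4) at site $k+1$ also gives $S_{k+2}^--S_k^+\to0$. So all $h_k$ with $k$ even are close to $2$, or all are close to $-2$.

At odd sites, (B5) gives $|a_j|\le2\kappa|C|/s$ far enough along the sequence. Then (B3) yields

$$
|p_k+r_{k+2}|\le|a_{k+1}|+|C|\le3\kappa|C|/s .
$$

We also have $|p_k-r_{k+2}|=o(s)$. Summing (B5) over the even sites,

$$
\kappa|C|\,\Big|\sum_kh_k\Big|=\Big|\sum_k(p_k^2-r_{k+2}^2)\Big|\le o(1)\,\kappa|C| .
$$

Since $|\sum_kh_k|\to N$, we conclude that eventually $C=0$ exactly.

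With $C=0$, the relations above give $a_j=0$ at odd sites, and $r_{k+2}=-p_k$ and $|p_k|=|r_k|$ at even sites. Either all gains at even sites vanish or none does. Define $\eta_k=0$ at even sites. Put $\eta_{k+1}=1$ in the first situation and $\eta_{k+1}=1/p_k$ in the second.

Direct substitution gives $(D-A)\eta=0$. The constant vector is a second, independent null vector. So $\chi$ has a multiple zero at the origin, contrary to stability. This proves the bound $s\le M$.

### 4. Location of the exceptional parameters

Suppose that a stable non-symmetric state exists and that $\kappa>NM$. Every angle $x_j\pm\Omega$ lies within $\rho=\pi M/(2\kappa)$ of $\pi/2$ or $-\pi/2$, modulo $2\pi$. Every $S_j^\pm$ lies within $M^2/\kappa^2$ of $1$ or $-1$. Since $C$ does not depend on $j$, there are two possibilities.

In the first, $S_j^+$ has the sign of $C$ and $S_j^-$ has the opposite sign at every site. Then $2\Omega$ is within $2\rho$ of an odd multiple of $\pi$, and $2\kappa-|C|\le2M^2/\kappa$. For one choice of sign this gives

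$$
\kappa|\cos(\omega\pm2\kappa)|\le\pi M/2+2M^2 .
$$

In the second, $S_j^+$ and $S_j^-$ have equal signs at every site. Then $|C|\le M^2/\kappa$, and $2\Omega$ is within $2\rho$ of a multiple of $\pi$. Hence

$$
\kappa|\sin2\omega|\le\pi M+2M^2 .
$$

Moreover, each $x_j+x_{j-1}$ is within $2\rho<\pi/N$ of $\pi$, modulo $2\pi$. Recall that $\sum_j x_j$ is a multiple of $2\pi$. Summing over all $j$ shows that $N$ is even. Summing over even $j$ then shows that $N/2$ is even.

Result 2(ii) follows with $L_N=(N+1)M+2M^2$.

## Appendix C: The trapping region

### 1. Proof of Result 3(i)

The definition of $y_j^\pm$ gives, modulo $2\pi$,

$$
y_{j+1}^-(u-1)-y_j^-(u)=y_{j-1}^+(u-1)-y_j^+(u). \tag{C1}
$$

While all four variables lie in $(-\pi/2,\pi/2)$, both sides lie in $(-\pi,\pi)$, so the equality is exact. For $u\ge u_0+1$, Eq. (1) gives

$$
\dot y_j^+=\kappa[\sin y_{j+1}^+(u-1)-\sin y_j^+(u)]+\kappa[\sin y_{j+1}^-(u-1)-\sin y_j^-(u)] .
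$$

By the mean value theorem and (C1),

$$
\dot y_j^+=P_j(u)[y_{j+1}^+(u-1)-y_j^+(u)]+R_j(u)[y_{j-1}^+(u-1)-y_j^+(u)], \tag{C2}
$$

with $0<P_j,R_j\le\kappa$. The variables $y_j^-$ obey an equation of the same form. Equation (C2) is a delayed consensus system, to which the standard contraction argument applies [20]. We give it for completeness.

Fix $u_1\ge u_0+1$. Let $Y_{\max}$ and $Y_{\min}$ be the extremes of $y_j^+$ over all sites and over $[u_1-1,u_1]$. The functions $Y_{\max}-y_j^+$ and $y_j^+-Y_{\min}$ also solve (C2). They remain nonnegative, by integration over successive unit intervals. The same holds for $y^-$.

Thus all variables stay in a fixed interval $[-y_0,y_0]$ with $y_0<\pi/2$. The solution never leaves the region, and $P_j,R_j\ge\kappa\cos y_0$.

Put $d=Y_{\max}-Y_{\min}$. One of the two nonnegative families, call it $g_j$, has $g_0(u_1)\ge d/2$. It satisfies

$$
\dot g_j(u)\ge-2\kappa g_j(u)+\kappa\cos y_0\;g_{j+1}(u-1).
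$$

By induction on $n=0,\dots,N-1$, we get $g_{-n}\ge c_nd$ on $[u_1+2n,u_1+2N]$. The constants $c_n>0$ depend only on $N$, $\kappa$ and $y_0$. So $d$ shrinks by a fixed factor in time $2N$.

Consequently $y_j^\pm\to Y^\pm$ exponentially, with limits independent of $j$. By Eq. (1), all $\dot\theta_j$ converge exponentially to one frequency $\Omega$, and $\theta_j-\Omega u$ converges. The limit state has $x_j\equiv Y^++\Omega$ for all $j$, so it is symmetric. Its gains $\kappa\cos Y^\pm$ are positive, which means $|b|<a$.

### 2. Proof of Result 3(ii)

Define $\xi_j\in(-\pi,\pi]$ by $\xi_j\equiv\theta_{j+1}^0-\theta_j^0-\pi\ell$. Consider the event

$$
|\xi_j|<\beta\ \text{ for all }j,\qquad \sum_j\xi_j=N\tilde\Delta . \tag{C3}
$$

On this event, $y_j^+(0)=\xi_j-\nu$ and $y_j^-(0)=-\xi_{j-1}-\nu$ lie in $(-\pi/2,\pi/2)$.

For $0\le u\le1$ the delayed phases rotate freely, so $\dot y_j^\pm=-\kappa(\sin y_j^++\sin y_j^-)$. The half-difference $d_j=(y_j^+-y_j^-)/2$ is constant. The mean $c_j=(y_j^++y_j^-)/2$ obeys

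$$
\dot c_j=-2\kappa\cos d_j\,\sin c_j .
$$

Hence $\max(|y_j^+|,|y_j^-|)=|c_j|+|d_j|$ does not increase, and part (i) applies with $u_0=0$.

To identify the limit, lift the phases to real numbers indexed by $j\in\mathbb Z$, with $\theta_{j+1}^0-\theta_j^0=\pi\ell+\xi_j$. Then $\theta_{j+N}-\theta_j=N(\pi\ell+\tilde\Delta)$ at all times, so the limiting phase shift is $\pi\ell+\tilde\Delta$. By continuity, the following hold as equalities of real numbers:

$$
y_j^+=\theta_{j+1}(u-1)-\theta_j(u),\qquad y_j^-=\theta_{j-1}(u-1)-\theta_j(u)+2\pi\ell .
$$

In the limit, $\psi:=\Omega-\pi\ell=-(Y^++Y^-)/2$ lies in $(-\pi/2,\pi/2)$. Equation (3) becomes $\nu=\psi+2\kappa\cos\tilde\Delta\,\sin\psi$. This determines $\psi$ uniquely and places it between $0$ and $\nu$, so $|\Omega-\omega|<\pi/2$.

By Section III, any other stable symmetric state with this winding number has frequency $\pi\ell+2\pi k+\psi'$, with $k\neq0$ and $|\psi'|<\pi/2$. Its distance from $\omega$ exceeds $\pi$.

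Finally, $\xi_1,\dots,\xi_{N-1}$ are independent and uniform, and they determine $\xi_N$. The probability of (C3) is therefore $(2\pi)^{1-N}$ times the $N$-fold convolution of the indicator of $(-\beta,\beta)$, evaluated at $N\tilde\Delta$. This convolution is even, unimodal and positive on $(-N\beta,N\beta)$. Its classical Irwin–Hall expression gives (13).
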